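\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Translation schemes on prime square number of vertices]{A parity argument for primitive translation schemes on prime square number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Feng and Momihara states that a primitive translation scheme on $p^2$ vertices, $p$ a prime, is symmetric if it has at most four classes. In this paper, we give a short elementary proof. We sum one $\{0,\pm1\}$-valued function over the lines of the affine plane of order $p$ and compare parities. The proof needs no Gauss periods, dual schemes or difference sets, and the only result quoted is Schur's multiplier theorem.
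\end{abstract}

\maketitle

\section{Introduction}

Brouwer, Cohen and Neumaier \cite[p.~68]{bcn} conjectured that, apart from Hamming schemes and schemes of Latin square or negative Latin square type, primitive translation schemes occur only on elementary abelian groups. On a group of prime order, the translation schemes are completely described by the following classical theorem of Schur, which forces them to be cyclotomic.

\begin{thm}\label{mult}\cite[Thm.~2.10.1]{bcn}
If $R$ is a relation of a translation scheme on an abelian group $G$, and $t$ is an integer with $\gcd(t,|G|)=1$, then $tR=\{tx\mid x\in R\}$ is also a relation.
\end{thm}

On groups of order $p^2$ there are many more schemes. Every partition of the one-dimensional subspaces of $\F_p^2$ gives a symmetric one; see \cite{hhp}. Nonsymmetric primitive schemes with few classes are harder to find. Their parameters were studied by Song \cite{song} and by Ma and Wang \cite{mw}. Known examples include three-class translation schemes on $64$ vertices \cite{lj} and the cyclotomic schemes of index $4$ in $\F_q$ with $q\equiv5\pmod 8$.

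The main theorem of Feng and Momihara \cite[Section~3]{fm} says that, on $p^2$ vertices, no primitive translation scheme with at most four classes is nonsymmetric. Their argument is the only earlier one that we know. It first determines the multipliers, using the theory of partial difference sets. It then evaluates the Gauss periods of index $2(p+1)$ in $\F_{p^2}$ by means of a relative difference set, and solves group ring equations linking the scheme with its dual. Schemes with one pair and with two pairs of nonsymmetric relations are treated separately.

In this paper, we prove the theorem by counting in the affine plane. A nonsymmetric relation gives a function with values $0,\pm1$, and the sums of this function over affine lines satisfy an identity with $p-a^2$ on one side, where $a$ is an integer. Parity considerations then finish the proof, for one and two nonsymmetric pairs at once. In particular, we cover a case which the argument of \cite{fm} appears to leave open; see Remark~\ref{rem}~(iii).

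Several ingredients are borrowed. The idea of isolating the part of the scheme that changes sign under nonsquare multipliers comes from \cite{fm}, and our line sums correspond to the coefficients of the group ring elements used there. Grouping a relation with its scalar multiples goes back to Schur, as does the cyclic case, Lemma~\ref{cyclic}; see \cite[Ch.~IV]{wie}. Identity \eqref{inv} is the inversion formula for the finite Radon transform \cite{bol}, and the signs in the proof of Lemma~\ref{sums}~(iv) are entries of Paley's conference matrix \cite{pal}. Everything we need, other than Theorem~\ref{mult}, is proved below.

\section{Preliminaries}\label{pre}

Let $G$ be a finite abelian group, written additively, and let $R_0=\{0\},R_1,\ldots,R_d$ be a partition of $G$ whose parts are permuted by $x\mapsto -x$. Let $\cA$ be the space of real functions on $G$ that are constant on each $R_i$. The partition is a {\it translation scheme} with $d$ classes if $\cA$ is closed under the convolution
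\[
(f*g)(x)=\sum_{z\in G}f(z)g(x-z).
\]
The sets $R_i$ are the {\it relations}, and those with $i\ge1$ are {\it nontrivial}. A relation $R$ is {\it symmetric} if $R=-R$; otherwise $R\cap(-R)=\emptyset$. The scheme is {\it symmetric} if all its relations are, and {\it primitive} if each nontrivial relation generates $G$. We write $1_Y$ for the indicator function of a set $Y$.

Now let $G=\F_p^2$. By a {\it line} we mean one of the $p+1$ one-dimensional subspaces. The {\it bundle} of a nontrivial relation is the set of lines meeting it. By Theorem~\ref{mult}, two nontrivial relations meeting a common line are scalar multiples of each other. Hence the bundles partition the set of lines, and the relations with a given bundle are the scalar multiples of any one of them. For each bundle $\cE$ we have the following two facts.
\begin{itemize}
\item[(B1)] The function $\sum_{L\in\cE}1_L$ is in $\cA$. Indeed, it equals $1$ on the relations with bundle $\cE$ and $0$ on the other nontrivial relations.
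\item[(B2)] Each $h\in\cA$ has the same sum over all lines of $\cE$. Indeed, two such lines are spanned by points $z,z'$ of one relation, and $h(tz)=h(tz')$ for all $t\in\F_p$ by Theorem~\ref{mult}.
\end{itemize}

\section{Primitive schemes on $p^2$ vertices with at most four classes}

In this section, we prove the theorem of Feng and Momihara. A group of order $p^2$ is isomorphic to $\Z_{p^2}$ or $\F_p^2$, and we begin with the first.

\begin{lem}\label{cyclic}
Every primitive translation scheme on $\Z_{p^2}$ is symmetric.
\end{lem}

\begin{proof}
Suppose that $R$ is a nonsymmetric relation. Put $P=p\Z_{p^2}$ and $Q=R\cap P$. By primitivity, every nontrivial relation contains a unit of $\Z_{p^2}$. So $R$ is a unit multiple of the relation containing the element $p$, and $Q\ne\emptyset$. The units $t\equiv1\pmod p$ fix $Q$ pointwise, so they fix $R$. Hence $R\setminus P$ is a union of cosets of $P$.

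The number of $r\in R$ with $y-r\in R$ is the same for all $y\in R$. For $y\in R\setminus P$, every $r\in Q$ is counted. For $y\in Q$, no $r\in R\setminus P$ is counted, since $y-r\in -r+P\subseteq -R$, and $r=y$ is not counted either. So this number is both at least $|Q|$ and less than $|Q|$, a contradiction.
\end{proof}

Next, consider a translation scheme on $G=\F_p^2$ with a nonsymmetric relation $R$. Then $p$ is odd. Let $\cD$ be the bundle of $R$, put $n=|\cD|$, and let $\eta$ be the Legendre symbol modulo $p$. The group $K=\{t\in\F_p^*\mid tR=R\}$ does not contain $-1$, so it has odd order and consists of squares. We can therefore define $f\in\cA$ by
\[
f=\eta(t)\ \text{ on } tR\quad(t\in\F_p^*),\qquad f=0\ \text{ elsewhere}.
\]
Thus $f(tx)=\eta(t)f(x)$, and $f$ is nonzero exactly at the $n(p-1)$ nonzero points on the lines of $\cD$. For a line $L$ and a bundle $\cE$, put
\[
f_L(x)=\sum_{z\in L}f(x+z),\qquad f_\cE=\sum_{L\in\cE}f_L.
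\]
Since $f_L=f*1_L$, we have $f_\cE\in\cA$ by (B1). The function $f_L$ is constant on the cosets of $L$ and satisfies $f_L(tx)=\eta(t)f_L(x)$. As $\F_p^*$ fixes $L$ and permutes its other cosets transitively, there is an integer $a_L\ge0$ such that
\[
f_L=0\ \text{ on } L,\qquad f_L=\pm a_L\ \text{ outside } L.
\]

\begin{lem}\label{sums}
With the above notation, the following hold.
\begin{itemize}
\item[(i)] If $L\notin\cD$, then $a_L\le n$ and $a_L\equiv n\pmod 2$.
\item[(ii)] The number $a_L$ depends only on the bundle containing $L$.
\item[(iii)] Let $a$ be the value of $a_L$ for $L\in\cD$. Then, for $x\in R$,
\begin{equation}\label{key}
p-a^2=\sum_{L\notin\cD}f_L(x).
\end{equation}
\item[(iv)] If $p\equiv3\pmod4$ and $n$ is odd, then $a=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A coset $x+L\ne L$ meets each line of $\cD$ in one nonzero point, so $f_L(x)$ is a sum of $n$ terms $\pm1$.

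(ii) Summing over one coset of $L$ at a time, we get
\begin{equation}\label{square}
\sum_{x\in G}f(x)f_L(x)=(p-1)a_L^2.
\end{equation}
The left side is the sum over $L$ of the function $h(z)=\sum_x f(x)f(x+z)$. Since $h=\eta(-1)\,f*f\in\cA$, the claim follows from (B2).

(iii) The function $f_\cD$ takes a constant value $c$ on $R$, and so $f(x)f_\cD(x)=c$ at each of the $n(p-1)$ points where $f(x)\ne0$. Adding \eqref{square} over $L\in\cD$ gives $c=a^2$. On the other hand, $0$ lies on $p+1$ lines and every other point lies on one, so
\begin{equation}\label{inv}
\sum_{L}f_L(x)=pf(x)+\sum_{y\in G}f(y)=pf(x).
\end{equation}
For $x\in R$, subtracting $f_\cD(x)=a^2$ gives \eqref{key}.

(iv) Choose $x_1,\ldots,x_n\in R$ spanning the $n$ lines of $\cD$, and put $\delta_{ij}=\det(x_i,x_j)$. The set $\{z\mid\det(z,x_j)=1\}$ is a nontrivial coset of the line $\F_px_j$. It meets the support of $f$ in the points $\delta_{ij}^{-1}x_i$, $i\ne j$. Hence
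\[
\sum_{i\,:\,i\ne j}\eta(\delta_{ij})=\pm a\qquad(1\le j\le n).
\]
These $n$ sums add up to $0$, because $\eta(\delta_{ji})=-\eta(\delta_{ij})$. As $n$ is odd, this forces $a=0$.
\end{proof}

We are now ready for the main result.

\begin{thm}\label{main}
Let $p$ be a prime. Every primitive translation scheme on $p^2$ vertices with at most four classes is symmetric.
\end{thm}

\begin{proof}
Suppose that such a scheme has a nonsymmetric relation $R$. By Lemma~\ref{cyclic} we may take $G=\F_p^2$ and use the notation above. Since $p\ne a^2$, \eqref{key} shows that there is a bundle $\cE\ne\cD$ on which $a_L$ has a value $b>0$. The number of relations with bundle $\cD$ is $[\F_p^*:K]$, which is even and now at most $3$. So it is $2$, and $K$ is the group of all nonzero squares. As $-1\notin K$, we have $p\equiv3\pmod4$.

Suppose that there is a third bundle. Then there are only two nontrivial relations besides $\pm R$, one with bundle $\cE$ and one with the third bundle, and both are symmetric. The function $f_\cE\in\cA$ is odd, so it vanishes on both. But its values on them are sums of $|\cE|-1$ and of $|\cE|$ terms $\pm b$, respectively. One of these sums has an odd number of terms and is nonzero, a contradiction.

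Hence $\cD$ and $\cE$ are the only bundles, and \eqref{key} says that
\[
p-a^2\ \text{ is a sum of }\ p+1-n\ \text{ terms }\pm b.
\]
If $n$ is even, then $p+1-n$ is even, and so is $b$ by Lemma~\ref{sums}~(i). The sum is then divisible by $4$, giving $a^2\equiv p\equiv3\pmod4$, which is impossible. So $n$ is odd, and $a=0$ by Lemma~\ref{sums}~(iv). It follows that $b$ divides $p$. If $b=1$, the sum needs at least $p$ terms, so $|\cD|=n=1$. If $b=p$, then $n\ge p$ by Lemma~\ref{sums}~(i), so $|\cE|=1$. In both cases some nontrivial relation is contained in a line, contrary to primitivity.
\end{proof}

\begin{remark}\label{rem}
\begin{itemize}
\item[(i)] For $G=\F_p^2$, primitivity is used only in the last sentence of the proof. So any nonsymmetric translation scheme on $\F_p^2$ with at most four classes has $p\equiv3\pmod4$ and exactly two bundles, one of which is a single line.

\item[(ii)] A standard construction shows that four cannot be replaced by five. Let $p>3$ with $p\equiv3\pmod4$, and let $S$ and $N=-S$ be the sets of squares and nonsquares in $\F_p^*$. Let $S\times S$ act on $\F_p^2$ coordinatewise, and adjoin the interchange of the two coordinates. The nonzero orbits of the resulting group are
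\[
\pm\big((S\times\{0\})\cup(\{0\}\times S)\big),\qquad \pm(S\times S),\qquad (S\times N)\cup(N\times S).
\]
Each of them spans $\F_p^2$, so they form a nonsymmetric primitive translation scheme with five classes.

\item[(iii)] For two pairs of nonsymmetric relations, the arXiv text of \cite{fm} introduces a $2\times2$ integer matrix $M$ with $\det M\in\{\pm1,\pm p\}$, and passes to the dual scheme in order to assume that $\det M=\pm1$. The corresponding matrix of the dual scheme is $pM^{-1}$, whose determinant is $p^2/\det M$. Thus the case $\det M=\pm p$ is preserved by duality, and we do not see how it is excluded there. The proof of Theorem~\ref{main} does not depend on this step.
\end{itemize}
\end{remark}

\end{document}
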